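\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\rlo}{r_{\mathrm{lo}}}
\newcommand{\rhi}{r_{\mathrm{hi}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The giant cluster of holes of the planar Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wiener sausage of radius $\eps$ about a planar Brownian path of unit duration has of order $\eps^{-2}\ell^{-2}$ holes, where $\ell=\log(1/\eps)$. We determine how many of them, in expectation, can be reached from infinity when jumps shorter than $2R\eps$ over the sausage are allowed. If $\log R\sim a\sqrt\ell$, their proportion converges to the probability that the squared norm of a four-dimensional Brownian bridge stays below the line $4a^2+t$. If $R$ is a large constant, their proportion among the holes that survive a doubling of the radius is $\ell^{-\theta+o(1)}$, where $\theta=6.38\ldots$ is the first root of Kummer's function $M(-\theta,2,\frac12)$. Both results rest on the exact occupation density at which the holes cease to percolate, as a function of the scale and of $R$. To find it we remove the squared free field from the second Ray--Knight theorem, one scale at a time. This gives a two-sided stochastic comparison between Brownian local times and a Gaussian free field, with a deterministic shift.
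\end{abstract}

\maketitle

\section{Introduction}

\subsection{Clusters of holes}

Let $B$ be a standard planar Brownian motion started at $0$, and put $d:=\dist(\cdot,B[0,1])$ and $\ell:=\log(1/\eps)$. The Wiener sausage is the set $\{d\le\eps\}$. Points outside it are \emph{vacant}, and the bounded components of the vacant set are the \emph{holes}. The \emph{depth} of a hole is the maximum of $d$ on it. Let $N^{>\kappa}(\eps)$ be the number of holes of depth larger than $\kappa\eps$, so that $N^{>1}(\eps)$ counts all holes.

Following the work of Mountford \cite{Mo}, Le Gall \cite{LG} and Werner \cite{We} on the complement of the path, Guillaume showed that the expected number of holes is of order $\eps^{-2}\ell^{-2}$ \cite{Gu1}. He then proved \cite[Theorem~A]{Gu2} that
\begin{equation}\label{e:count}
\eps^2\ell^2N^{>\kappa}(\eps)\longrightarrow c(\kappa)\quad\text{almost surely and in }L^1\qquad(\kappa\ge1),
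\end{equation}
where $c$ is continuous on $[1,\infty)$ and $c_{\mathrm{tot}}:=c(1)\in(0,\infty)$.

This paper is about the way the holes are arranged. For $R\ge1$, call a point \emph{$R$-vacant} if it is at distance less than $R\eps$ from a vacant point, and \emph{$R$-covered} otherwise. A point or a hole is \emph{$R$-accessible} if it lies in the unbounded component of the set of $R$-vacant points. From an $R$-accessible hole one can escape to infinity through the vacant set, jumping over the sausage by less than $2R\eps$ at a time. Let $N_R(\eps)$ be the number of $R$-accessible holes.

\begin{theorem}[The proportion of accessible holes]\label{t:law}
Let $a>0$ and $\log R=(a+o(1))\sqrt\ell$. Then, as $\eps\downarrow0$,
\[
\eps^2\ell^2\,\E[N_R(\eps)]\longrightarrow c_{\mathrm{tot}}\,\Theta(a),\qquad
\Theta(a):=\Prob\bigl[\,|\mathbf b_t|^2\le4a^2+t\ \text{ for all }t\in[0,1]\,\bigr],
\]
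where $\mathbf b$ is a standard four-dimensional Brownian bridge.
\end{theorem}

Equivalently, pick a hole under the law biased by the number of holes, and let $2\rho\eps$ be the longest jump on the best escape route. Then $\log\rho/\sqrt\ell$ converges in law to $\frac12\bigl(\max_t(|\mathbf b_t|^2-t)\bigr)^{1/2}$.

\subsection{Bounded jumps}

Since $\Theta(0+)=0$, jumps comparable to the radius reach a vanishing proportion of the holes. This proportion is nevertheless only logarithmically small, and its exponent can be computed. Let $N_R^{>2}(\eps)$ be the number of $R$-accessible holes of depth larger than $2\eps$.

\begin{theorem}[The exponent of the giant cluster]\label{t:exp}
There is an absolute constant $R_0$ such that, for every fixed $R\ge R_0$,
\[
\E\bigl[N_R^{>2}(\eps)\bigr]=\eps^{-2}\,\ell^{-2-\theta+o(1)}\qquad(\eps\downarrow0).
\]
Here $\theta=6.38\ldots$ is the least positive solution of $M(-\theta,2,\frac12)=0$, and $M$ is Kummer's confluent hypergeometric function.
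\end{theorem}

\subsection{The critical density}

Both theorems come from a sharp local threshold. Write $D(z,r)$ for the open disc and $\sigma_{z,r}$ for the uniform probability on its boundary. Let $\lambda_{z,r}(t)$ be the local time of $B$ on that circle, normalized so that
\begin{equation}\label{e:tanaka}
f_{z,r}(B_t)-\lambda_{z,r}(t)\ \text{ is a local martingale},\qquad f_{z,r}(y):=\tfrac1\pi\log\bigl(|y-z|\vee r\bigr).
\end{equation}
It is the time spent per unit area at the circle. It is invariant under Brownian scaling, and $\int\lambda_{z,r}(t)\,dz=t$.

Take the radius of the sausage as the unit of length, and let the time $t$ vary. Let $\Cr^+(z,r,t)$ be the event that, for the sausage of $B[0,t]$, a continuum of $R$-vacant points crosses the annulus $\{r\le|y-z|\le3r\}$. Let $\Cr^-(z,r,t)$ be the event that a continuum of $(R\wedge r)$-covered points crosses it. The first event decreases with $t$ and the second increases. Start $B$ uniformly on a circle about $z$ of radius at least $10r$, and let $q^\pm(r,u)$ be the probability of $\Cr^\pm(z,r,t)$ at the time $t$ when $\lambda_{z,r}$ reaches $u$.

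\begin{theorem}[The critical density]\label{t:crit}
There is an absolute constant $R_*$ with the following property. For $r\ge R\ge R_*$ put
\[
u_c:=\frac2\pi(\log R)^2+\frac1{2\pi}\log r .
\]
Then, for all $\delta\in(0,1)$ and $p<\infty$,
\[
q^+\bigl(r,(1+\delta)u_c\bigr)+q^-\bigl(r,(1-\delta)u_c\bigr)\le C_{\delta,p}\,u_c^{-p}.
\]
\end{theorem}

The first term of $u_c$ is the density needed to cover a disc of radius $R$, found by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. The difficulty lies in the second term. At density $u$, each passage to a smaller scale changes the local density by a random amount of order $\sqrt u$, whereas the threshold moves by a bounded amount. A renormalization that gives up a fixed part of the fluctuation at each scale cannot see it.

In dimensions three and higher, percolation of the vacant set of a random walk was introduced by Benjamini and Sznitman \cite{BS,Sz}. In the plane, without jumps, simulations show no sharp threshold on the torus \cite{FK}, while the vacant set of a cloud of excursions in a disc has an explicit threshold at bounded density \cite{DEPTV}. Closest to Theorem~\ref{t:crit} is the work of Gao, Nolin and Qian \cite{GNQ} on percolation of the low values of the occupation field of a loop soup of intensity at most $\frac12$.

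\subsection{Strategy}

The second Ray--Knight theorem says that the local time field $L$, plus half the square of an independent Gaussian free field $\phi$, is half the square of a shifted free field. Crossings by level sets of a free field are controlled by its symmetry. We show that, for monotone events and where the density stays close to its mean, the term $\frac12\phi^2$ may be replaced by its expectation, although it is not concentrated (Proposition~\ref{p:comp}). This expectation is the term $\frac1{2\pi}\log r$ of $u_c$.

We first place a sparse hierarchy of small discs in the plane, called hubs, at which $B$ regenerates. This is a form of Nummelin's splitting \cite{Nu}, and it yields an exact reversible chain. We then kill $\phi$ at the hubs, from the largest to the smallest, and compensate by a deterministic shift. Interpolations across scales were used for the free field in \cite{DGRSY}. Here the derivative is needed with its exact constant, and we obtain it from the exchangeability of excursions.

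On the Gaussian side we build a thick circuit that avoids the hubs. We explore an interface and bound the conditional mean along it, following ideas of Schramm and Sheffield \cite{SS} and of Ding and Li \cite{DL}. One step of the resulting renormalization spans about $u^{0.51}$ scales and loses only $\sqrt u$ in density, up to logarithms. Theorem~\ref{t:crit} follows by iteration.

Seen from a hole, the density at distance $\eps e^s$ is a squared Bessel bridge of dimension four in the variable $s$. The hole is accessible when this profile stays below the critical density. For bounded $R$ this is Breiman's problem of a square-root boundary \cite{Br}.

\subsection{Scope and organization}

Besides classical facts, we use the isomorphism theorems of \cite{EKMRS,LJ,Lu}, the cover time of a disc \cite{DPRZ,BRZ}, and \eqref{e:count}. Each is stated where it is needed; \eqref{e:count} enters only in Theorem~\ref{t:law}. Section~\ref{s:elem} contains elementary estimates. Section~\ref{s:comp} states the comparison, which is proved in Appendix~\ref{s:app}. Section~\ref{s:ring} treats the free field, and Section~\ref{s:crit} proves Theorem~\ref{t:crit}. Sections~\ref{s:prof} and~\ref{s:main} deduce Theorems~\ref{t:law} and~\ref{t:exp}. Section~\ref{s:rem} records what is not proved.

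\noindent\emph{Conventions.} The positive constants $C,c$ may change from line to line. In Sections~\ref{s:elem}--\ref{s:crit} and in the appendix, $u$ is a large parameter.

\section{Elementary estimates}\label{s:elem}

\subsection{Hubs}

Fix a disc $D(z,r)$. By excursion theory \cite{Bu}, the excursions of $B$ into the disc from a boundary point $p$ that end in $dq$ occur at the rate $2\pi r^2|p-q|^{-2}\sigma_{z,r}(dq)$ per unit of $\lambda_{z,r}$. Declare each such excursion a \emph{passage}, independently, with probability $|p-q|^2/(2\pi r^2)$. Passages then occur at rate $1$, and each ends at a uniform point of the circle, independent of what happened before it began.

Attach an independent exponential variable of mean $1$ to each passage. A disc $v$ with these data is a \emph{hub}. Its \emph{hub time} $L_v(t)$ is the sum of the variables attached to the passages completed by time $t$.

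\begin{lemma}[The hub chain]\label{l:chain}
Take finitely many hubs with disjoint closures, with centres $z_v$ and radii $\rho_v$. The successive passages, with the attached variables as holding times, form a Markov chain $X$ with a symmetric generator $\cL$. Its effective resistances are
\begin{equation}\label{e:res}
\cR(v,w)=2+\frac1\pi\log\frac{|z_v-z_w|^2}{\rho_v\rho_w}\qquad(v\ne w).
\end{equation}
\end{lemma}

\begin{proof}
The uniform endpoints give the Markov property. Write $\cL=P-I$. Let $\bar f(y)$ be the mean, on the boundary of the hub $y$, of the bounded function $f_{z_v,\rho_v}-f_{z_w,\rho_w}$. Between a passage at $y$ and the next passage, the local time on the boundary of $v$ has mean $P(y,v)$, because passages occur at rate $1$. So \eqref{e:tanaka} gives $(P-I)\bar f=P(\delta_v-\delta_w)$, that is,
\[
\cL(\bar f-\delta_v+\delta_w)=\delta_v-\delta_w .
\]
Put $\mathsf a(y,v):=\frac1\pi\log|z_y-z_v|$ for $y\ne v$, and $\mathsf a(v,v):=\frac1\pi\log\rho_v-1$. We have shown that $\cL\mathsf a\mu=\mu$ for every vector $\mu$ of sum zero. By counting dimensions, every function is a constant plus some $\mathsf a\mu$. Since $\mathsf a$ is symmetric, so is $\cL$, and $\cR(v,w)=2\mathsf a(v,w)-\mathsf a(v,v)-\mathsf a(w,w)$.
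\end{proof}

\subsection{Clocks and decoupling}

A \emph{clock} of a circle is either its local time or its hub time. The constants in the next two lemmas depend on a fixed exponent $k$.

\begin{lemma}[Clocks]\label{l:clock}
Let $I,I'$ be clocks of two circles with $r+r'+|z-z'|\le u^k\min(r,r')$. From any starting point, with probability at least $1-Ce^{-c\log^2u}$, one has $|I-I'|\le\sqrt u\log^2u$ at all times when $\min(I,I')\le3u$.
\end{lemma}

\begin{proof}
Suppose first that both clocks are local times. By \eqref{e:tanaka}, $I-I'$ is a martingale up to a term bounded by $C\log u$. While $I$ increases by at most $1$, the increase of $I'$ has mean at most $C\log u$, from every starting point. By the Markov property it has an exponential tail on that scale. Now apply Bernstein's inequality for martingales at the times when $I$ reaches an integer. Finally, a hub time is a compound Poisson process of mean $1$ in the corresponding local time, and Chernoff's bound applies to it.
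\end{proof}

Let $D=D(z,r)$ and $\widehat D=D(z,u^3r)$, and start $B$ outside $\widehat D$. An \emph{inner piece} of the path runs from a hit of $D(z,u^3r/2)$ to the next exit from $\widehat D$. Let $\mathcal G$ be generated by the other pieces, with their passages. Under $\Prob_*$ the starting point is uniform on $\partial\widehat D$.

\begin{lemma}[Decoupling]\label{l:dec}
Fix a clock of a circle in $D$ of radius at least $u^{-k}r$. If an event $E$ is determined by the path in $D$, and by its passages, up to the time when this clock reaches $3u$, then
\[
\Prob[E\mid\mathcal G]\le2\,\Prob_*[E]+e^{-u}.
\]
For several discs with disjoint enlargements $\widehat D$, these bounds multiply.
\end{lemma}

\begin{proof}
A \emph{visit} is the part of an inner piece between its first and last times in $\overline D$. Given $\mathcal G$, the inner pieces are independent bridges. Given that it occurs, a visit depends on the endpoints of its piece through two factors: the hitting density of $\partial D$, and the excursion kernel from $\partial D$ to $\partial\widehat D$. By their Fourier expansions in the annulus, both are constant up to a factor $1+O(u^{-3}\log u)$. So the conditional law of the first $\lceil u^2\rceil$ visits is within a factor $2$ of their law under $\Prob_*$.

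Each visit advances the clock by $1$ with probability at least $c$. Hence these visits determine $E$, except with probability $e^{-u}$. For the last claim, the events of the other discs are $\mathcal G$-measurable.
\end{proof}

\section{The comparison with the free field}\label{s:comp}

Let $k_0\ge10$ be an absolute constant, fixed in Section~\ref{s:ring}. Let $b$ be the least odd integer above $u^{k_0}$, let $5\le n\le u^{0.51}$, and put $s_j:=10b^{-j}$.

The square $[-5,5]^2$ is the \emph{retained cell} of level $0$. Each retained cell of level $j<n$ is divided into $b^2$ cells of level $j+1$ and side $s_{j+1}$. The central one is \emph{removed} and the others are retained. At the centre of each retained cell of level $j\le n$ we put a hub of level $j$ and radius $s_{j+1}/4$. These hubs are disjoint.

The hub $\partial$ of level $0$ is the \emph{root}, and the hubs of level $n$ are the \emph{leaves}. The \emph{ancestors} of a hub are the hubs of the larger cells that contain its cell. There are at most $\exp(u^{0.52})$ hubs. A quantity is \emph{negligible} if it is $O(\exp(-cu^{0.55}))$. This property survives square roots and sums over pairs of hubs.

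Start the chain $X$ at $\partial$ and stop it when it has spent time $u$ there. Let $L_v$ be the time spent at $v$. Let $\phi$ be the free field of $\cL$ with $\phi_\partial=0$. Its variance at $v$ is $G_v:=\cR(v,\partial)$, and by \eqref{e:res},
\begin{equation}\label{e:G}
G_v=\tfrac1\pi\,n\log b+O(\log u)\qquad\text{for every leaf }v.
\end{equation}
The second Ray--Knight theorem \cite{EKMRS} states that, for independent $L$ and $\phi$,
\begin{equation}\label{e:RK}
L+\tfrac12\phi^2\ \overset d=\ \tfrac12\bigl(\phi+\sqrt{2u}\bigr)^2 .
\end{equation}

\begin{lemma}[Uniform bounds]\label{l:unif}
Outside an event of negligible probability, $\max|\phi|\le u^{0.54}$, and
\[
|\phi_v-\phi_w|\le u^{0.28},\qquad|L_v-L_w|\le u^{0.83}\qquad\text{whenever }\cR(v,w)\le\log^4u .
\]
\end{lemma}

\begin{proof}
The bounds on $\phi$ are Gaussian tail bounds, since $G_v\le Cu^{0.51}\log u$. By \eqref{e:RK} we may write $2L=(\phi'+\sqrt{2u})^2-\phi^2$, where $\phi'$ is again a free field. Apply the bounds to both fields.
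\end{proof}

Let $|\mu-u|\le u^{0.9}$. A real function $Y$ on the hubs defines a \emph{colouring} $\col_\mu(Y)$ of the leaves. To colour a leaf $x$, run through its ancestors of levels $1,\dots,n-1$, and stop at the first one, $v$, with $|Y_v-u|>u^{0.9}$. The colour of $x$ is the sign of $Y_v-u$. If there is no such ancestor, the colour is $+$ when $Y_x>\mu$ and $-$ otherwise. The colouring is an increasing function of $Y$.

\begin{proposition}[Comparison]\label{p:comp}
Let $\mathcal A$ be an increasing set of colourings. Up to negligible errors, uniform in $\mathcal A$ and $\mu$,
\begin{align*}
\Prob\bigl[\col_\mu(L+\tfrac12G-\sqrt u)\in\mathcal A\bigr]
&\le\Prob\bigl[\col_\mu\bigl(\tfrac12(\phi+\sqrt{2u})^2\bigr)\in\mathcal A\bigr]\\
&\le\Prob\bigl[\col_\mu(L+\tfrac12G+\sqrt u)\in\mathcal A\bigr].
\end{align*}
\end{proposition}

The proof is in Appendix~\ref{s:app}. The identity \eqref{e:RK} and its refinements \cite{Lu,Zh} give a domination in one direction only, and without the shift $\frac12G$. When $n$ is of order $u^{0.51}$, this shift exceeds the error $\sqrt u$ by a power of $u$.

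\section{Rings for the free field}\label{s:ring}

A \emph{box} is a square of the grid of level $n-1$, of side $\varsigma:=s_{n-1}$. An \emph{obstacle} of level $j\in\{1,\dots,n-1\}$ is a square of side $3s_j$ concentric with a removed cell of level $j$. A \emph{ring} is a closed chain of boxes, consecutive ones sharing a side, that lies outside the obstacles and winds around $0$ in $\{\frac32<|z|<3\}$. Put $A:=\log^3u$.

\begin{proposition}[Rings]\label{p:ring}
With probability at least $1-e^{-\log^2u}$, there is a ring such that $\phi\ge-A$ at all its leaves and $\phi\ge-u^{0.35}$ at all their ancestors.
\end{proposition}

\subsection{The exploration}

We construct a chain of such boxes from abscissa $-3$ to abscissa $3$ along the line $\{z_2=2\}$. Its four rotated versions contain a ring. Round the coordinates $2$, $-4$ and $-\frac72$ to lines of the grid of level $1$, which no obstacle touches. Call $\{z_2=2\}$ the \emph{axis} and $\{z_1\le-\frac72\}$ the \emph{starting zone}.

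Give each leaf $v$ a threshold $\vartheta_v$. In the obstacles, $\vartheta_v:=u$. Elsewhere $\vartheta_v$ is negative above the axis and positive below it; its modulus is $u$ in the starting zone and $A$ outside it. Put $\vartheta_\partial:=0$. A retained box is \emph{open} if $\phi\ge\vartheta$ at all its leaves, and \emph{closed} otherwise.

From $(-4,2)$, heading to the right, follow the interface $\gamma$ along sides of boxes, with an open box on the left and a closed box on the right. At an ambiguous vertex turn left, so that the open boxes along $\gamma$ contain a chain of boxes sharing sides. At each vertex reveal the signs of $\phi-\vartheta$ in the adjacent boxes. Stop when $z_1\ge3$ or $|z_2-2|\ge\frac1{20}$. Abort if a revealed sign implies $|\phi_v|\ge u$; this has negligible probability.

Fix an outcome that is not aborted. Obstacles are closed, so no removed box has been examined. The interface runs straight through the starting zone and cannot re-enter it. The outcome is an event
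\[
\{\phi\ge\vartheta\text{ on }S^+,\ \phi<\vartheta\text{ on }S^-\}.
\]
Every point of $\gamma$ is within $2\varsigma$ of both $S^+$ and $S^-$, and $S:=S^+\cup S^-$ lies within $2\varsigma$ of $\gamma$.

\begin{lemma}[Absorption]\label{l:abs}
Let $b^{1/4}\varsigma\le\varrho\le\frac1{100}$ and $\dist(z,\gamma)\le\varrho$. With probability at least $c$, a Brownian motion started at distance $2\varrho$ from $z$ has a passage in $S^-$ before it leaves $\{\varrho<|y-z|<4\varrho\}$. The same holds for $S^+$. The constant $c$ does not depend on $k_0$.
\end{lemma}

\begin{proof}
The curve $\gamma$ crosses the annulus. Choose $k\asymp\varrho/\varsigma$ leaves of $S^-$ whose distances to $z$ lie in $[\frac52\varrho,3\varrho]$ and differ by at least $\varsigma$. Let $I$ be the average of their circle local times at the exit from the annulus. From the starting point, $\E I\ge c$. From every point, $\E I\le C+Ck^{-1}\log b\le C'$. Kac's formula gives $\E I^2\le C$, so $\Prob[I\ge c]\ge c$. Passages at the chosen leaves occur at rate $k$ per unit of $I$, and $k$ is large.
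\end{proof}

Thus crossing a range of such scales with ratio $\Lambda$, without a passage in $S^-$, has probability at most $C\Lambda^{-c}$.

Let $\mathbf P^+$ be the law of the field pinned to $\vartheta$ on $S^-$ and conditioned to exceed $\vartheta$ on $S^+$. Let $\mathbf P^-$ be the law of the field pinned to $\vartheta$ on $S^+$ and conditioned to stay below $\vartheta$ on $S^-$. By the FKG inequality, the conditional law of $\phi$ given the outcome lies stochastically between $\mathbf P^-$ and $\mathbf P^+$.

\begin{lemma}[Repulsion]\label{l:rep}
Under $\mathbf P^+$, the field at a leaf of $S$, or at an ancestor of such a leaf, is sub-Gaussian about its mean with variance $C\log u$. For every hub $y$,
\[
\mathbf E^+[\phi_y]\le\E_y[\vartheta^*]+2\log^2u ,
\]
where $\vartheta^*$ is the largest threshold at the hubs of $S\cup\{\partial\}$ visited by $X$, up to and including its first visit to $S^-\cup\{\partial\}$. The symmetric statements hold for $\mathbf P^-$.
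\end{lemma}

\begin{proof}
Consider the chain killed on $S^-\cup\{\partial\}$. From an ancestor of level $j\ge1$ of a leaf of $S$, the motion makes on average at most $C\log b$ passages there before it has moved by $2b^{1/2}s_j$. It is then killed with probability at least $c$, by Lemma~\ref{l:abs}. So the diagonal Green function at that hub is at most $C\log u$. The same argument at distance $2b^{1/2}\varsigma$ gives this bound on $S$, and shows that the expected total time spent in $S$ is at most $Cb^3\log b$. The first claim follows from the Brascamp--Lieb inequality \cite{BL}, since the conditioning is convex.

Let $m:=\mathbf E^+[\phi]$. By integration by parts, $\cL m=0$ outside $S\cup\{\partial\}$, and for $v\in S^+$ the number $-\cL m(v)$ is the density of $\phi_v$ at $\vartheta_v$. Suppose that $m(v)\ge\vartheta_v+\log^2u$. The density is log-concave and its mode is within $C\sqrt{\log u}$ of the mean. Hence
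\[
-\cL m(v)\le\mathbf P^+[\phi_v\le\vartheta_v+1]\le e^{-c\log^3u}.
\]
Stop $X$ at the first hub of $S\cup\{\partial\}$ where $m<\vartheta+\log^2u$. This happens at the latest on $S^-\cup\{\partial\}$. Dynkin's formula, with the bound on the time spent in $S$, gives the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ring}}

\emph{Step 1: the interface stays in the strip.} Suppose that it leaves through the upper side. Choose a hub $y$ of level $1$ above the strip, at distance at least $s_1$ from the strip and at most $4s_1$ from the exit point. Run Brownian motion from its boundary until the first passage in $S^-$. By Lemma~\ref{l:abs}, it stays within distance $\frac1{50}$, except with probability $Cb^{-c}$.

We bound the probability that it hits an obstacle touching $\gamma$. Such an obstacle has level $j\ge2$. For each $j$, the discs of radius $4b^{1/2}s_j$ about these obstacles are disjoint, and the motion starts outside them. Each time it comes within $2b^{1/2}s_j$ of a centre, it is absorbed before leaving that disc with probability at least $c$. So it approaches a bounded expected number of them. At each approach it reaches the obstacle with probability at most $Cb^{-c}$. The total probability is therefore at most $Cnb^{-c}$. We fix $k_0$ so large that all bounds of this form are at most $u^{-2}$.

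Off these events, the motion meets only thresholds that are at most $-A$. Always $\vartheta^*\le u$. By Lemma~\ref{l:rep}, the conditional mean of $\phi_y$ given the outcome is at most $-A/2$. In the same way, an exit through the lower side gives a hub of level $1$ whose conditional mean is at least $A/2$. There are fewer than $b^2$ hubs of level $1$, and their variances are at most $C\log u$. By Jensen's inequality the conditional means are sub-Gaussian with the same variance. So a lateral exit has probability at most $Cb^2e^{-cA^2/\log u}$.

\emph{Step 2: the ancestors.} Otherwise, keep the open boxes along $\gamma$ after its last visit to $\{z_1\le-3\}$. They lie outside the obstacles, and $\phi\ge-A$ at their leaves. Let $y\ne\partial$ be an ancestor of such a leaf. From $y$, the motion reaches the starting zone before a passage in $S^+$ with probability at most $Cb^{-c}\le u^{-2}$. Outside that zone, $\vartheta\ge-A$. By Lemma~\ref{l:rep}, $\mathbf E^-[\phi_y]\ge-2A$, and $\mathbf P^-[\phi_y<-u^{0.35}]$ is negligible. A union bound finishes the proof. \qed

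\begin{corollary}[Rings for the local times]\label{c:ring}
Choose a sign $\pm$, and let $\mu:=u\mp2A\sqrt u$. With probability at least $1-2e^{-\log^2u}$, there is a ring all of whose leaves have the colour $\pm$ in $\col_\mu(L+\frac12G\pm\sqrt u)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:comp}, it suffices to find such a ring for $Y:=\frac12(\phi+\sqrt{2u})^2$. For the sign $+$, take the ring of Proposition~\ref{p:ring}. At its leaves $Y>\mu$, and at their ancestors $Y>u-u^{0.9}$.

For the sign $-$, apply that proposition to $-\phi$. Along the ancestors of a leaf, $\phi$ starts at $0$ and moves by steps of at most $u^{0.28}$, by Lemma~\ref{l:unif}. So $\phi\ge-u^{0.41}$ at the hub that decides the colour. In that range $Y$ increases with $\phi$, and the upper bounds on $\phi$ give the colour $-$.
\end{proof}

\section{Proof of Theorem~\ref{t:crit}}\label{s:crit}

Put $\omega(u):=\exp(-\log^{3/2}u)$.

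\subsection{The initial scales}

We use the following result on cover times \cite{DPRZ,BRZ}. As $r\to\infty$, the time that planar Brownian motion must spend in $D(0,r)$ before its sausage of radius $1$ covers that disc is $(2+o(1))r^2\log^2r$ in probability. By the law of large numbers, $\lambda_{0,r}$ is then $(\frac2\pi+o(1))\log^2r$.

\begin{lemma}[Initial scales]\label{l:base}
Let $\eta\in(0,1)$, and let $u_0$ be large enough, depending on $\eta$.
\begin{itemize}
\item[(a)] If $u_0\ge(1+\eta)\frac2\pi\log^2R$, then $q^+(r,u_0)\le\omega(u_0)$ for $R\le r\le R\exp(u_0^{1/3})$.
\item[(b)] If $u_0=(1-\eta)\frac2\pi\log^2R$, then $q^-(r,u_0)\le\omega(u_0)$ for $R\exp(-u_0^{1/3})\le r\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices that $D(0,4r)$ be covered, and hence that $Cr^2$ given discs of radius $\frac12$ be hit. The inward excursions from $\partial D(0,u_0r)$ that hit one given disc occur at rate at least $(1-o(1))\pi/\log(2u_0r)$, wherever they start. By Lemma~\ref{l:clock}, the local time on that circle is $(1+o(1))u_0$, except with probability $Ce^{-c\log^2u_0}$. The union bound over the discs is
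\[
Cr^2\exp\bigl(-(1-o(1))\pi u_0/\log(2u_0r)\bigr)\le e^{-c_\eta\sqrt{u_0}} .
\]

(b) The event forces one of boundedly many fixed discs of radius $r/2$ to be covered. In such a disc, place $\lceil u_0\rceil$ discs of radius $r':=ru_0^{-6}$ at mutual distances at least $u_0^4r'$. By Lemma~\ref{l:clock}, their boundary local times are at most $u_0+u_0^{0.6}$, except with probability $Ce^{-c\log^2u_0}$. Since $\log r'\sim\log R$, the $\Prob_*$-probability that one of them is covered at that local time tends to $0$. By Lemma~\ref{l:dec}, they are all covered with probability at most $2^{-u_0}$.
\end{proof}

\subsection{Renormalization}

Fix a sign $\pm$ and a number $u_0$. Let $\rlo\ge1$, with $\rlo\ge R$ if the sign is $+$, and put $\rhi:=\rlo\exp(u_0^{1/3})$. Define $u(r):=u_0$ for $\rlo\le r\le\rhi$. For $r>\rhi$, define $u(r)$ by
\begin{equation}\label{e:profile}
\Psi(u(r))=\Psi(u_0\pm u_0^{0.6})+\frac1{2\pi}\log\frac r{\rlo},\qquad\Psi(u):=u\mp u^{0.995}.
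\end{equation}

\begin{proposition}[Renormalization]\label{p:ren}
Let $u_0$ exceed a suitable absolute constant. If $q^\pm(r,u(r))\le\omega(u(r))$ for $\rlo\le r\le\rhi$, then this holds for all $r\ge\rlo$.
\end{proposition}

\begin{proof}
Let $r>\rhi$, and assume the bound on $[\rlo,r/2]$. Put $u:=u(r)\mp2\sqrt{u(r)}\log^2u(r)$. Dilate the hierarchy of Section~\ref{s:comp} by $r$, so that its cells have sides $r_i:=rs_i$. Take for $n$ the largest integer with $n\le u^{0.51}$ and $r_n\ge\rlo$. Then $n\ge5$, and $|u(r_i)-u|\le3u^{0.6}$ for $1\le i\le n$. We claim that
\begin{equation}\label{e:gain}
\pm\Bigl(u-\frac{n\log b}{2\pi}-u(r_n)\Bigr)\ge\sqrt u\log^4u .
\end{equation}
If $r_n>\rhi$, then $n=\lfloor u^{0.51}\rfloor$, and by \eqref{e:profile} the left side is at least $cu^{-0.005}n\log b-C\sqrt u\log^2u$. If $r_n\le\rhi$, the left side is $u_0^{0.6}-O(u_0^{0.53})$. This proves \eqref{e:gain}.

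\emph{Step 1: reduction to the chain.} Start $B$ uniformly on the boundary of the root, and let $t^*$ be the Brownian time at which the chain is stopped. Then
\[
q^\pm(r,u(r))\le\Prob[\Cr^\pm(0,r,t^*)]+Ce^{-c\log^2u}.
\]
For the sign $+$, discard the path defining $q^+$ up to its first passage at the root. For the sign $-$, realize the path defining $q^-$ as the part of $B$ after it hits $\partial D(0,10r)$; at that time $\lambda_{0,r}$ is exponential with bounded mean. In both cases Lemma~\ref{l:clock} orders the two stopping times in the required way.

\emph{Step 2: faulty hubs.} Call a hub $v$ of level $i\ge1$, with $|z_v|\ge r$, \emph{faulty} if at some time $t$
\[
\Cr^\pm(z_v,r_i,t)\text{ holds}\qquad\text{and}\qquad\pm\bigl(L_v(t)-u(r_i)\bigr)>\sqrt u\log^2u .
\]
By monotonicity in $t$, this event is of the kind treated in Lemma~\ref{l:dec}, for the disc $D(z_v,10r_i)$. By the induction hypothesis and Lemma~\ref{l:clock}, its $\Prob_*$-probability is at most $2\omega(u/2)$.

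Consider families of $\lceil u\rceil$ such hubs of one level $i$, with mutual distances between $\frac12u^4r_i$ and $u^6r_i$. There are at most $e^{u^{0.52}}(Cu^{12})^{\lceil u\rceil}$ families. By Lemma~\ref{l:dec}, a given family is entirely faulty with probability at most $(5\omega(u/2))^{\lceil u\rceil}$. So, except with negligible probability, no family is entirely faulty.

\emph{Step 3: the ring blocks the crossing.} Assume the conclusions of Step~2, Lemma~\ref{l:unif} and Corollary~\ref{c:ring}. Suppose that a continuum $E$ realizes $\Cr^\pm(0,r,t^*)$. It meets the polygon through the centres of the boxes of the ring, at a point $y$. The disc $D(y,r_{n-1}/2)$ lies in the ring, and $y$ is at distance at least $r_j$ from every removed cell of level $j\le n-1$.

Fix $i\in\{1,\dots,n\}$. The continuum contains points at the distances $ju^4r_i$ from $y$, for $1\le j\le\lceil u\rceil+1$. All but at most one of them lie in retained cells of level $i$, and $E$ crosses the annuli of inner radius $r_i$ about these cells. By Step~2, one of their hubs, $w_i$, is not faulty. Hence
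\begin{equation}\label{e:sound}
\pm\bigl(L_{w_i}-u(r_i)\bigr)\le\sqrt u\log^2u .
\end{equation}

The leaf $w_n$ belongs to the ring, so it has the colour $\pm$ for $Y:=L+\frac12G\pm\sqrt u$. Its ancestor $v$ of level $i\ge1$ satisfies $\cR(v,w_i)\le C\log u$. By \eqref{e:sound} and Lemma~\ref{l:unif}, $\pm(Y_v-u)<u^{0.9}$. So no ancestor can produce the colour $\pm$, and the colour is decided at the leaf: $\pm(Y_{w_n}-\mu)\ge0$. With \eqref{e:G}, this gives
\[
\pm\Bigl(L_{w_n}-u+\frac{n\log b}{2\pi}\Bigr)\ge-3\sqrt u\log^3u ,
\]
which contradicts \eqref{e:gain} and \eqref{e:sound}. Therefore $q^\pm(r,u(r))\le Ce^{-c\log^2u}\le\omega(u(r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
We may assume that $u_c$ is large, depending on $\delta$. For the sign $+$, take $\rlo:=R$ and
\[
u_0:=\max\bigl((1+\tfrac\delta2)\tfrac2\pi\log^2R,\ \tfrac\delta8u_c\bigr).
\]
Lemma~\ref{l:base}(a) and Proposition~\ref{p:ren} apply, and $\frac\delta8u_c\le u(r)\le(1+\delta)u_c$. The bound on $q^+$ follows by monotonicity.

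For the sign $-$, take $\rhi:=R$ and $u_0:=(1-\eta)\frac2\pi\log^2R$. Lemma~\ref{l:base}(b) and Proposition~\ref{p:ren} apply as soon as $R$ is at least some $R_\eta$. Put $R_*:=R_{1/2}$. If $R\ge R_{\delta/2}$, use $\eta=\delta/2$. Otherwise use $\eta=\frac12$; then $\log^2R=o(u_c)$. In both cases $u(r)\ge(1-\delta)u_c$.
\end{proof}

\section{The radial profile}\label{s:prof}

We return to radius $\eps$ and duration $1$. Put
\[
r_*:=\ell^{-100},\qquad\bar s:=\log(r_*/\eps),\qquad\mathcal X:=\{x:\ell^{-25}\le|x|\le\log\ell\}.
\]
The part of $\{d\le8\eps\}$ outside $\mathcal X$ has expected area $O(\ell^{-50})$. Errors $O(\ell^{-40})$, in probabilities and in their integrals over $\mathcal X$, will play no role.

Fix $x\in\mathcal X$. We call the circle of radius $\eps e^s$ about $x$ the \emph{level} $s$, and put $Y_s(t):=2\pi\lambda_{x,\eps e^s}(t)$. Let $\tau$ be the moment at which $B$ has spent time $1$ outside $D(x,r_*)$. Write $Y_s:=Y_s(\tau)$, and let $m$ be the lowest level reached by time $\tau$.

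\begin{lemma}[The profile]\label{l:prof}
\begin{itemize}
\item[(i)] Except with probability $O(\ell^{-50})$, the path $B[1,\tau]$ avoids $\overline D(x,r_*)$ and $Y_{\bar s}\le\ell^{1/4}$. Moreover $\int_{\mathcal X}\E[Y_{\bar s};\,Y_{\bar s}\le\ell^{1/4}]\,dx\to2\pi$.
\item[(ii)] Let $s\le\bar s$. Given the radial path above the level $s$, the excursions below that level, each taken up to rotation, form a Poisson process of intensity proportional to $Y_s$. On average $Y_s/(2t)$ of them reach the level $s-t$. So $m$ has the conditional density
\begin{equation}\label{e:min}
\frac{Y_s}{2(s-m)^2}\exp\Bigl(-\frac{Y_s}{2(s-m)}\Bigr),\qquad m<s .
\end{equation}
\item[(iii)] Given also $m$, the process $(Y_t)_{m\le t\le s}$ is the squared norm of a four-dimensional Brownian bridge from $0$ to a point of norm $\sqrt{Y_s}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The time spent in the disc before time $2$ has mean $O(r_*^2\log\ell)$, so $\tau\le1+r_*$ except with probability $O(r_*^{1/2})$. A visit to the disc during $[1,1+r_*]$ also has probability $O(r_*^{1/2})$. From any starting point, $\lambda_{x,r_*}(2)$ has mean $O(\log\ell)$, and hence an exponential tail on that scale. The limit follows from $\int\lambda_{x,r_*}(1)\,dx=1$.

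(ii) The process $\log(|B-x|/\eps)$ is a time-changed linear Brownian motion, with local times $Y_s(\cdot)$. The value $Y_s$ is determined by the radial path above $s$. The claim is It\^o's excursion theory, together with rotation invariance.

(iii) By the Ray--Knight theorem, $(Y_{s-t})_{t\ge0}$ is a squared Bessel process of dimension $0$. Given its extinction time, it is a squared Bessel bridge of dimension $4$ \cite{PY}.
\end{proof}

Let $R\ge R_*$ with $\log R=O(\sqrt\ell)$, and put $y_s:=4\log^2R+s$. For an integer $s$ with $\log(10R)\le s\le\bar s$, call a continuum \emph{$s$-large} if it has diameter at least $\eps e^s$ and meets the closed annulus between the levels $s$ and $s+1$. Let $\mathsf G^\delta_s$ be the event that, at all times $t$:
\begin{itemize}
\item if $Y_s(t)\le(1-\delta)y_s$, no $s$-large continuum is $R$-covered;
\item if $Y_s(t)\ge(1+\delta)y_s$, no $s$-large continuum is $R$-vacant.
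\end{itemize}
Let $\mathsf G$ be the event that, at time $1$, no $R$-covered continuum has diameter at least $r_*$.

\begin{lemma}[Criterion for accessibility]\label{l:crit}
We have $\Prob[\mathsf G^c]=O(\ell^{-50})$. For every $p$, the event $\mathsf G_s^\delta$ fails with probability at most $C_{\delta,p}\,y_s^{-p}$, also conditionally on the excursions of $B$ outside $D(x,Cy_s^3\eps e^s)$. At time $1$ the following hold.
\begin{itemize}
\item[(a)] If $x$ is $R$-accessible and $\mathsf G^\delta_s$ occurs, then $Y_s(1)\le(1+\delta)y_s$.
\item[(b)] Let $s_0\ge\log(10R)$ be an integer, let $x$ be vacant, and let $\mathsf G$ occur. Suppose that for each integer $s\in[s_0,\bar s]$ there is a $\delta$ such that $\mathsf G_s^\delta$ occurs and $Y_s(1)\le(1-\delta)y_s$. Then $x$ is $e^{s_0}$-accessible.
\end{itemize}
\end{lemma}

\begin{proof}
An $s$-large continuum crosses one of boundedly many fixed annuli of inner radius $\eps e^s/10$. For these, $2\pi u_c=y_s-\log10$. The bound for $\mathsf G^\delta_s$ therefore follows from Theorem~\ref{t:crit} and Lemmas~\ref{l:clock} and~\ref{l:dec}.

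A continuum in $D(0,\log\ell)$ of diameter at least $r_*$ crosses one of $\ell^C$ fixed annuli of inner radius $r_*^2$, at distance at least $r_*/10$ from the origin. As in Lemma~\ref{l:prof}(i), their local times at time $1$ are at most $\ell^{1/4}$, except with probability $O(\ell^{-50})$. Since $u_c\ge c\ell$ for these annuli, Theorem~\ref{t:crit} and Lemma~\ref{l:dec} give the bound for $\mathsf G$.

Claim (a) holds by definition. For (b), suppose that $x$ is not $e^{s_0}$-accessible. The compact set of $e^{s_0}$-covered points then separates $x$ from infinity, and so does one of its components $E$. This continuum is $R$-covered. Let $\varrho$ be the largest distance from $x$ to a point of $E$. Then $\varrho\ge\eps e^{s_0}$, because $x$ is vacant. The diameter of $E$ is at least $\varrho$, because $x$ lies in its convex hull. So either $\mathsf G$ fails, or $E$ is $s$-large for an integer $s\in[s_0,\bar s]$. Both are excluded.
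\end{proof}

\section{Proofs of Theorems~\ref{t:law} and~\ref{t:exp}}\label{s:main}

Let $\Sigma:=\{\eps<d\le2\eps\}$. A hole $U$ of depth larger than $(1+\alpha)\eps$, with $\alpha\le1$, contains a point where $d=(1+\frac\alpha2)\eps$. Hence
\begin{equation}\label{e:shore}
|U\cap\Sigma|\ge\pi\alpha^2\eps^2/4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:law}]
\emph{Step 1: a typical point of $\Sigma$.} By Lemma~\ref{l:prof}, $\E|\Sigma|\sim\pi\ell^{-2}\log2$. Let $\mathbf Q$ be the measure $dx\otimes\Prob$, restricted to
\[
\{x\in\mathcal X,\ 0<m\le\log2,\ Y_{\bar s}\le\ell^{1/4}\}
\]
and normalized. Up to $o(1)$ in total variation, it is the normalized restriction to $\{x\in\Sigma\}$. By Lemma~\ref{l:prof}(iii), the process $(Y_{t\bar s}/\bar s)_{0\le t\le1}$ converges in law under $\mathbf Q$ to $|\mathbf b|^2$.

Since $y_s\ge c\ell$, all the events of Lemma~\ref{l:crit} occur with $\mathbf Q$-probability tending to $1$. Apply (a) with $R$, and (b) with $R/30$ and $s_0:=\lceil\log(R/3)\rceil$. Up to events of probability $o(1)$, the event that $x$ is $R$-accessible lies between the two events
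\begin{equation}\label{e:tube}
\bigl\{Y_s\le(1\pm2\delta)(4a^2\ell+s)\ \text{ for all integers }s\in[\log(10R),\bar s]\bigr\}.
\end{equation}
The Gaussian norm $\max_t|\mathbf b_t|/\sqrt{4a^2+t}$ has a continuous distribution. So, as $\eps\downarrow0$ and then $\delta\downarrow0$, both probabilities tend to $\Theta(a)$.

\emph{Step 2: local weights.} Let $w$ be a bounded, rotation invariant function of the trace in $D(x,Q\eps)$, with $Q$ fixed. Fix a large level $s$, and condition on the radial path above it. By Lemma~\ref{l:prof}(ii), under $\mathbf Q$ exactly one excursion from that level reaches $D(x,Q\eps)$, except with probability $C_QY_s/s^2$. The law of this excursion, up to rotation, does not depend on the conditioning. By Lemma~\ref{l:prof}(iii), $Y_s$ has $\mathbf Q$-mean at most $4s+o(1)$. The events \eqref{e:tube} depend only on the radial path above $s$. Letting $s\to\infty$ after $\eps\downarrow0$, we obtain
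\begin{equation}\label{e:indep}
\mathbf Q\bigl[w\,\bigl(\mathbf 1\{x\text{ is }R\text{-accessible}\}-\Theta(a)\bigr)\bigr]\longrightarrow0 .
\end{equation}

\emph{Step 3: counting holes.} Let $U_x$ be the component of the vacant set containing $x$. Put $w:=\eps^2/|U_x\cap\Sigma|$ if $U_x$ has depth larger than $(1+\alpha)\eps$ and diameter at most $(Q-3)\eps$, and $w:=0$ otherwise. By \eqref{e:shore}, $w$ is bounded, and $\eps^{-2}\int_\Sigma w\,dx$ is the number of such holes. So \eqref{e:indep} shows that the expected number of accessible ones is $\Theta(a)$ times their expected total number, up to $o(\eps^{-2}\ell^{-2})$.

By \eqref{e:count}, the holes of depth at most $(1+\alpha)\eps$ contribute a proportion that vanishes with $\alpha$. It remains to discard the holes of large diameter. Given $Y_s$, the excursions from the level $s$ that stay above the level $s-1$ and close a loop around $x$ form a Poisson process of mean $cY_s$, independent of the deeper excursions. Under $\mathbf Q$, the variable $Y_s$ tends to infinity in probability as $\eps\downarrow0$ and then $s\to\infty$. So the diameter of $U_x$, divided by $\eps$, is tight. By \eqref{e:shore} we may let $Q\to\infty$, and then $\alpha\downarrow0$. The theorem follows from \eqref{e:count}.
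\end{proof}

Let $W$ be a four-dimensional Brownian motion. The process $e^{-t/2}W(e^t)$ has the generator $\frac12(\Delta-z\cdot\nabla)$. Let $\theta(c)$ be the principal Dirichlet eigenvalue of the negative of this operator in $\{|z|^2<c\}$; it is continuous in $c$. As in \cite{Br},
\begin{equation}\label{e:breiman}
\Prob\bigl[\,|W_s|^2\le cs\ \text{ for }s_1\le s\le s_2\,\bigr]\asymp(s_1/s_2)^{\theta(c)} .
\end{equation}
The radial eigenfunctions are $M(-\theta,2,|z|^2/2)$, so $\theta(1)$ is the exponent $\theta$ of Theorem~\ref{t:exp}.

\begin{proof}[Proof of Theorem~\ref{t:exp}]
\emph{Upper bound.} By \eqref{e:shore}, $\eps^2N_R^{>2}(\eps)$ is at most a constant times the area of the accessible part of $\Sigma$. Fix $\delta>0$. The events $\mathsf G^\delta_s$ with $s\ge\ell^\delta$ all occur, except with probability $O(\ell^{-50})$. On these events an accessible point has $Y_s\le(1+\delta)y_s$ at all integers $s\in[\ell^\delta,\bar s/2]$.

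Under $\mathbf Q$, the first half of the bridge in Lemma~\ref{l:prof}(iii) has a bounded density with respect to Brownian motion. Its oscillation on each unit interval is at most $\log\ell$, except with probability $O(\ell^{-50})$. By \eqref{e:breiman},
\[
\eps^2\,\E\bigl[N_R^{>2}(\eps)\bigr]\le C\ell^{-2-(1-\delta)\theta(1+2\delta)}+O(\ell^{-40}).
\]
Now let $\delta\downarrow0$.

\emph{Lower bound.} We use Lemma~\ref{l:crit} with $R=R_*$. Let $\delta\in(0,\frac14)$. Let $s_0$ be a large absolute integer, and let $s_\delta$ be a large number depending on $\delta$. Put
\[
\chi(s):=\max\bigl(\tfrac s2,\,(1-\delta)s-s_\delta\bigr),\qquad
\mathsf K_s:=\{Y_t\le\chi(t)\text{ for all integers }t\in[s,\bar s]\}.
\]
Write $\mathsf G_s$ for $\mathsf G_s^{1/2}$ if $s\le2s_\delta$, where $\chi(s)=s/2$, and for $\mathsf G_s^\delta$ otherwise.

Let $\mathsf L$ be the event that $m>\log2$ and that some excursion below the level $2$ closes a loop around $x$. By Lemma~\ref{l:prof}(ii), given the radial path above the level $2$, the events $\mathsf L$ and $\{\log2<m\le\log3\}$ have probabilities $e^{-c_1Y_2}(1-e^{-c_2Y_2})$ and $e^{-c_1Y_2}(1-e^{-c_3Y_2})$. These are comparable. Hence Lemma~\ref{l:prof} and \eqref{e:breiman} give
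\begin{equation}\label{e:corridor}
\int_{\mathcal X}\Prob[\mathsf K_{s_0}\cap\mathsf L]\,dx\ge c_\delta\,\ell^{-2-\theta(1-2\delta)} .
\end{equation}

We show that imposing the events $\mathsf G_s$ costs at most a factor $2$. Let $s_0\le s\le\bar s/2$. Given $Y_{2s}=y\le\chi(2s)$, the event $\{\log2<m\le\log3\}$ has probability at least $cys^{-2}$, by \eqref{e:min}. Given also $m$, the bridge stays below $\chi$ at the integers of $[s_0,2s]$ with probability at least $s^{-C}$. Indeed $\chi$ is $1$-Lipschitz and $t/2\le\chi(t)\le t$, so each dyadic range of distances from either end of the bridge costs an absolute constant factor. Therefore
\[
\Prob[\mathsf K_{s_0}\cap\mathsf L]\ge s^{-C}\,\E[Y_{2s};\mathsf K_{2s}]\ge s^{-C}\,\Prob[\mathsf K_{2s},\,m<2s-1],
\]
with $C$ absolute. The last event contains $\mathsf K_{s_0}\cap\mathsf L$, and it is determined by the excursions above the level $2s-2$. The conditional bound of Lemma~\ref{l:crit} gives
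\[
\Prob[\mathsf K_{s_0}\cap\mathsf L\cap\mathsf G_s^c]\le C'\,s^{-2}\,\Prob[\mathsf K_{s_0}\cap\mathsf L].
\]
Here $C'$ is absolute for $s\le2s_\delta$, and depends only on $\delta$ for larger $s$. Choose $s_0$, and then $s_\delta$, so that these factors sum to at most $\frac12$. The events $\mathsf G_s$ with $s>\bar s/2$, and the event $\mathsf G$, fail with total probability $O(\ell^{-50})$.

Suppose that $\mathsf K_{s_0}$, $\mathsf L$ and all these events occur, and that $B[1,\tau]$ avoids $\overline D(x,r_*)$. Then $x$ lies in a hole of depth larger than $2\eps$, contained in $D(x,8\eps)$. By Lemma~\ref{l:crit}(b), this hole is $R_0$-accessible, with $R_0:=e^{s_0}$. Each such hole has area at most $64\pi\eps^2$. So \eqref{e:corridor} yields, for $R\ge R_0$,
\[
\eps^2\,\E\bigl[N^{>2}_R(\eps)\bigr]\ge c_\delta\,\ell^{-2-\theta(1-2\delta)}-O(\ell^{-40}).
\]
Since $R_0$ does not depend on $\delta$, we may let $\delta\downarrow0$.
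\end{proof}

\section{Remarks}\label{s:rem}

\emph{Constants.} When $\lambda_{0,r}$ reaches $u$, the origin is vacant for the sausage of radius $1$ with probability $\exp(-\pi u/\log r)$. For bounded $R$, the threshold of Theorem~\ref{t:crit} thus corresponds to the vacant density $e^{-1/2}$, whatever the value of $R\ge R_*$. The constants $R_*$ and $R_0$, and the decimal exponents in the proofs, are not optimized.

\emph{What is not proved.} Theorems~\ref{t:law} and~\ref{t:exp} concern expectations; no concentration is claimed. The upper bound of Theorem~\ref{t:exp} holds for the holes of depth larger than $\kappa\eps$, for any fixed $\kappa>1$, but the proof does not cover $\kappa=1$. We do not determine the least admissible $R_0$, nor the behaviour at the critical density itself. Proposition~\ref{p:comp} suggests that the critical interfaces are level lines of the free field, but it is not precise enough to prove this.

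\appendix
\section{Proof of the comparison}\label{s:app}

We prove Proposition~\ref{p:comp}, with the notation of Section~\ref{s:comp}.

\subsection{The interpolation}

Let $W\ge0$ be a function on the hubs. Let $G_W$ be the Green function of the chain killed at $\partial$ and at rate $W$. Take a loop soup of intensity $\frac12$ for this killed chain, independent of $X$, and let $\Gamma$ be its occupation field. By Le Jan's isomorphism \cite{LJ}, $\Gamma$ is half the square of a centred Gaussian field of covariance $G_W$. Put
\[
M:=L+\Gamma .
\]
For $W=0$, the law of $M$ is given by \eqref{e:RK}.

We increase $W$ in $n$ stages. During stage $i$, it equals $w_1:=u^{10}$ on the levels $1,\dots,i-1$, it equals $w\in[0,w_1]$ on the level $i$, and it vanishes on the deeper levels. After the last stage, $G_W(x,x)\le1/w_1$, so that $\max\Gamma\le1$ except with negligible probability.

Throughout, $o$ denotes a hub of the current level $i$, and
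\[
\sigma^2:=G_W(o,o),\qquad h(x):=G_W(x,o)/\sigma^2 .
\]
Thus $h(x)$ is the probability of reaching $o$ from $x$ before being killed. The parent of $o$ is the root or has killing rate $w_1$, so $\sigma^2\le C\log u$ by \eqref{e:res}. Also $\sigma^{-2}\le1+w_1$.

We use one hitting estimate. Let $v$ be the ancestor of level $j$ of a hub $x$, and start Brownian motion at distance $2s_j$ from $z_x$. Then
\begin{equation}\label{e:hit}
\Prob\bigl[\text{no passage at }v\text{ before distance }2s_{j-k}\text{ from }z_x\bigr]\le C/k .
\end{equation}
Indeed, by the ruin identity the motion misses the hub with probability at most $C/k$. Once it hits the hub, it collects there a local time that dominates an exponential variable of mean $ck\log b$.

\subsection{Splitting at a hub}

Put \emph{marks} on the path of $X$ at rate $W(X_t)$, without killing it. Let $\sA$ consist of $\partial$ and at most one other hub. Cut $X$ at its marks and at its visits to $\sA$, and cut the loops that visit $\sA$ at these visits. The resulting paths are the \emph{pieces}. The loops that avoid $\sA$ are \emph{free}.

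Let $x\notin\sA$. Let $g$ be the Green function at $(x,x)$ of the chain killed on $\sA$ and at rate $W$. Let $N$ be the number of pieces that visit $x$, and $t_1,\dots,t_N$ the times they spend there. Let $t_0$ be the total time of the free loops at $x$. An \emph{$x$-excursion} is an excursion from $x$ to $x$ contained in a piece or in a free loop. Let $\mathcal F$ be generated by the free loops that avoid $x$, and by the pieces with their portions between the first and last visits to $x$ deleted.

\begin{lemma}[Splitting]\label{l:split}
\begin{itemize}
\item[(a)] Given $\mathcal F$, the variable $M_x/g$ has the Gamma law of shape $N+\frac12$. Given also $M_x$, the $x$-excursions form a Poisson process whose intensity is $M_x$ times the excursion measure.
\item[(b)] Given $\mathcal F$ and the whole field $M$, the vector $(t_j/M_x)_{0\le j\le N}$ has the Dirichlet law with parameters $(\frac12,1,\dots,1)$.
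\item[(c)] Condition on $\mathcal F$, on the $t_j$ and on the unordered family of $x$-excursions; these determine $M$. Then each $x$-excursion belongs, independently, to the $j$-th piece with probability $t_j/M_x$, and to the free loops with probability $t_0/M_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Given their endpoints, the pieces are independent bridges of the killed chain. In a bridge that visits $x$, the portion between the first and last visits is independent of the rest. It spends an exponential time $t_j$ of mean $g$ at $x$, and its excursions are Poisson in that time. The free loops through $x$ have the same description, with $t_0/g$ a Gamma variable of shape $\frac12$ \cite{LJ}. The field $M$ depends on these data only through $\sum_jt_j$ and the union of the excursions. The claims follow from the Beta--Gamma identity and the superposition of Poisson processes.
\end{proof}

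\subsection{The soup given the total field}

Fix a hub $x\ne\partial$. Call $M$ \emph{flat at $x$} if $|M_y-u|\le2u^{0.9}$ for $y=x$ and for all ancestors $y$ of $x$. Let $f=f(M)$ take values in $[0,1]$ and vanish unless $M$ is flat at $x$. For a random variable $T\ge0$, we write $T\prec\eta$ if
\[
\E[Tf]\le C\eta\,\E[f]+\text{negligible},
\]
uniformly in $f$. By the Cauchy--Schwarz inequality, $T^2\prec\eta^2$ implies $T\prec\eta$. In the following lemma the soup is shown to keep its usual size, however unlikely the field $M$ is.

\begin{lemma}\label{l:ghost}
$\Gamma_x/M_x\prec n\log u/u$. In particular, $\Gamma_x/M_x\prec u^{-0.48}$.
\end{lemma}

\begin{proof}
Let $y\ne\partial$ be $x$ or an ancestor of $x$, and let $v$ be the parent of $y$. Write $\Gamma_y=\Gamma'+\Gamma''$, where $\Gamma'$ comes from the loops through $v$ and $\Gamma''$ from the others.

If $v=\partial$, then $\Gamma'=\Gamma_v=0$. Otherwise apply Lemma~\ref{l:split}(c) at $v$, with $\sA=\{\partial\}$. The conditional mean of $\Gamma'$ is at most $M_y\Gamma_v/M_v$.

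Next apply Lemma~\ref{l:split} at $y$, with $\sA=\{\partial,v\}$. Here $\Gamma''=t_0$ and $g\le\cR(y,v)\le C\log u$. By (b), the conditional mean of $\Gamma''$ is $M_y/(2N+1)$. By (a), the event $\{M_y\ge u/2,\ M_y>(2N+1)g\}$ has probability at most $e^{-cu/g}$. Hence
\[
\E\Bigl[\frac{\Gamma_y}{M_y}f\Bigr]\le\E\Bigl[\frac{\Gamma_v}{M_v}f\Bigr]+\frac{C\log u}u\,\E[f]+\text{negligible}.
\]
Sum along the ancestors.
\end{proof}

\subsection{An exact free field at the current hub}

Take $\sA=\{\partial,o\}$. Call a piece \emph{blue} if it is an excursion from $o$ to $o$. Let $Z$ be the occupation field of the blue pieces and of the free loops, and put $Z_o:=M_o$. Write $\Gamma_o=\frac12\sigma^2\xi^2$, with $\xi$ standard normal.

Apply Lemma~\ref{l:split} at $o$ with the cut set $\{\partial\}$. Given $M-Z$, $L_o$ and $\xi$, the blue pieces and the free loops are distributed as a loop soup, cut at $o$ and conditioned to spend time $M_o$ there. By Lupu's theorem \cite[Theorem~1]{Lu}, the square root of twice the occupation field of a soup of intensity $\frac12$ can be given signs, constant along each loop, that turn it into a free field. Conditioning this coupling on the value at $o$, we obtain a field $\Phi$ such that
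\begin{equation}\label{e:Phi}
Z=\tfrac12\Phi^2,\qquad\Phi=h\,\Phi_o+\psi,\qquad\Phi_o=\sqrt{2L_o+\sigma^2\xi^2},\qquad\Phi\ge0\text{ on the blue pieces}.
\end{equation}
Here $\psi$ is the free field with killing $W$ that vanishes on $\{\partial,o\}$. The pair $(M-Z,L_o)$, the variable $\xi$ and the field $\psi$ are independent. Neither their laws nor the function $h$ depend on $W_o$.

Let $\nu:=\lceil\log^2u\rceil$. Call the pair $(x,o)$ \emph{near} if $x$ has level at least $i$ and $|z_x-z_o|\le3s_{i-\nu}$, and \emph{far} otherwise. Here $s_j=10b^{-j}$ also for negative $j$.

\begin{lemma}[The key estimate]\label{l:key}
If $(x,o)$ is near, then
\[
\Bigl|\,\E\Bigl[\Bigl(\xi^2\frac{\Phi_x}{\Phi_o}-h(x)\Bigr)f\Bigr]\Bigr|\le Cu^{-1/40}\,\E[f]+\text{negligible}.
\]
\end{lemma}

\begin{proof}
Since $\Phi_o\ge\sigma|\xi|$,
\begin{equation}\label{e:crude}
\sigma^2\xi^2|\Phi_x|/\Phi_o\le\sigma|\xi|\sqrt{2M_x}.
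\end{equation}
So events of negligible probability can be discarded.

\emph{Step 1: reduction.} Let $y$ be the hub of level $i$ that equals $x$ or is an ancestor of $x$. Then $\cR(y,o)\le C\log^3u$. Except with negligible probability, $\Gamma_y$ and $\Gamma_o$ are at most $u^{0.6}$. By Lemma~\ref{l:unif}, we may therefore assume that $f$ also vanishes unless $|M_o-u|\le3u^{0.9}$.

Apply Lemma~\ref{l:split} at $o$ with the cut set $\{\partial\}$, so that $g=\sigma^2$. By (b), the conditional mean of $\xi^2$ is $M_o/(\sigma^2(N+\frac12))$, and that of $\xi^4$ is at most three times its square. By (a), this ratio is $1+O(u^{-0.2})$ on $\{M_o\ge u/2\}$, except with negligible probability. By the Cauchy--Schwarz inequality, it remains to prove that
\begin{equation}\label{e:goal}
\bigl(\Phi_x/\Phi_o-h(x)\bigr)^2\prec u^{-1/20}.
\end{equation}

Put $k:=\lceil u^{0.05}\rceil$ and $J:=\lceil u^{0.2}\rceil$. Let $v$ be $x$ or an ancestor of $x$, with level between $i$ and $i+(J+1)k$. The variance of $\psi_v$ is at most $\cR(v,o)\le u^{0.26}$. So $|\psi_v|\le u^{0.41}$, except with negligible probability, and then
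\begin{equation}\label{e:shallow}
|\Phi_v/\Phi_o-h(v)|\le u^{-0.09}.
\end{equation}
This proves \eqref{e:goal} if the level of $x$ is at most $i+(J+1)k$.

Assume from now on that $x$ is deeper, and use the cut set $\sA=\{\partial,o\}$. If $\Phi_x<0$, no blue piece visits $x$, and so $Z_x\le\Gamma_x$. Hence
\[
\bigl(\Phi_x/\Phi_o-h(x)\bigr)^2\le2\,\bigl|Z_x/M_o-h(x)^2\bigr|+8\,\Gamma_x/M_o .
\]
By Lemma~\ref{l:ghost} and flatness, it suffices to show that
\begin{equation}\label{e:share}
|Z_x/M_x-h(x)^2|\prec u^{-1/20}.
\end{equation}

\emph{Step 2: exchanging excursions at an ancestor.} For $1\le j\le J$, let $v_j$ be the ancestor of $x$ of level $i+(j+1)k$. Fix $v=v_j$. All hubs of level at most $i$ are at distance at least $s_{i+1}/4$ from $z_x$. Off these hubs, the probability that Brownian motion has a passage at $o$ before the chain is killed is a harmonic function with values in $[0,1]$. The gradient estimate gives $|h(v)-h(x)|\le1/u$. With \eqref{e:shallow} and flatness, the fraction $\pi_v:=Z_v/M_v$ satisfies
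\begin{equation}\label{e:piv}
|\pi_v-h(x)^2|\prec u^{-0.09}.
\end{equation}

Let $l_e$ be the time spent at $x$ by a $v$-excursion $e$, and put $D_v:=M_x-\sum_el_e$. By Lemma~\ref{l:split}(c) at $v$, each $e$ is counted in $Z$ independently with probability $\pi_v$. So the conditional mean of $|Z_x-\pi_vM_x|$ is at most
\begin{equation}\label{e:two}
\Bigl(\sum\nolimits_el_e^2\Bigr)^{1/2}+D_v .
\end{equation}

To bound these terms, apply Lemma~\ref{l:split} at $x$, with its notation $N,t_0,\dots,t_N$. Since $t_0\le\Gamma_x$, part (b) and Lemma~\ref{l:ghost} give
\begin{equation}\label{e:N}
1/(2N+1)\prec u^{-0.48}.
\end{equation}
Each $v$-excursion lies in one piece or in a free loop, so $\sum_el_e^2\le\sum_at_a^2$. By (b), the last sum has conditional mean at most $4M_x^2/(2N+1)$. Thus the first term of \eqref{e:two}, divided by $M_x$, is $\prec u^{-0.24}$.

\emph{Step 3: most arms visit most of the $v_j$.} A piece of $X$ that visits $x$ has two \emph{arms}: its part before the first visit to $x$, and its part after the last. The arms are $\mathcal F$-measurable. If both arms visit $v$, all the time of the piece at $x$ belongs to $v$-excursions. Let $n_v$ be the number of arms that miss $v$. Then $D_v$ is at most $\Gamma_x$ plus a sum of at most $n_v$ of the times $t_a$. By (b), this sum has conditional mean at most $2n_vM_x/(2N+1)$.

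Run the killed chain from $x$. It cannot be killed before the Brownian motion reaches distance $s_{i+1}/4$. Apply \eqref{e:hit} successively to $v_J,\dots,v_1$. The number of these hubs that the chain misses is dominated by a binomial variable with parameters $J$ and $C/k$. Call a path \emph{bad} if it misses more than $10CJ/k$ of them. The killed chain is bad with probability at most $e^{-cu^{0.15}}$.

The successive outgoing arms of $X$, run for an infinite time, are independent and identically distributed. Decompose at the last visit to $x$. Since the expected number of visits is at most $u$, each outgoing arm is bad with probability at most $ue^{-cu^{0.15}}$. On $\{L_x\le2u\}$ there are at most $u^2$ visits to $x$, except with negligible probability. The probability that at least $u^{0.4}$ of the first $u^2$ outgoing arms are bad is at most
\[
\bigl(u^3e^{-cu^{0.15}}\bigr)^{u^{0.4}},
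\]
which is negligible. The marked path of $X$ is invariant in law under time reversal, so the same holds for the incoming arms. Outside these events,
\[
\frac1J\sum_{j=1}^Jn_{v_j}\le\frac{CN}k+2u^{0.4}.
\]
With \eqref{e:N} and Lemma~\ref{l:ghost}, this gives
\[
\frac1J\sum_{j=1}^J\frac{D_{v_j}}{M_x}\prec u^{-0.05}+u^{0.4-0.48}.
\]
Average \eqref{e:piv} and \eqref{e:two} over $j$. This proves \eqref{e:share}.
\end{proof}

\subsection{Assembly}

Let $(U_v)$ be independent variables with a fixed smooth density supported in $[0,1]$, and put $F(Y):=\Prob_U[\col_\mu(Y+U)\in\mathcal A]$. This function is smooth, $0\le\partial_xF\le C$, and
\begin{equation}\label{e:F}
\mathbf 1\{\col_\mu(Y)\in\mathcal A\}\le F(Y)\le\mathbf 1\{\col_\mu(Y+1)\in\mathcal A\}.
\end{equation}
By the definition of the colouring, $\partial_xF(Y)=0$ unless $|Y_y-u|\le u^{0.9}+1$ for $y=x$ and for all its ancestors $y\ne\partial$. So, for a deterministic function $\kappa$ with $|\kappa|\le u^{0.6}$, the derivative $\partial_xF(M+\kappa)$ vanishes unless $M$ is flat at $x$.

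By \eqref{e:Phi}, the law of $M$ depends on $W_o$ only through $\sigma^2$, and $\partial\sigma^2/\partial W_o=-\sigma^4$. Therefore
\begin{equation}\label{e:der}
\frac\partial{\partial W_o}\E F(M+\kappa)=-\frac12\sum_x\sigma^2G_W(x,o)\,\E\Bigl[\xi^2\frac{\Phi_x}{\Phi_o}\,\partial_xF(M+\kappa)\Bigr].
\end{equation}
Put $e(x,o):=u^{-1/45}G_W(x,o)$ for near pairs, and $e(x,o):=uG_W(x,o)$ for far pairs. Use Lemma~\ref{l:key} in the first case and \eqref{e:crude} in the second. The summand in \eqref{e:der} then differs from $G_W(x,o)^2\,\E[\partial_xF]$ by at most $e(x,o)\,\E[\partial_xF]$ and a negligible term.

Let two shifts $\kappa^\pm$ evolve with $w$ through the $n$ stages, starting from $\kappa^+=0$ and $\kappa^-=-1$, according to
\[
\frac{d\kappa_x^\pm}{dw}=\frac12\sum_o\bigl(G_W(x,o)^2\pm e(x,o)\bigr).
\]
Since $\sum_oG_W(x,o)^2=-\frac d{dw}G_W(x,x)$, the main terms add up to $\frac12G_x+O(1/w_1)$.

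We bound the error terms. The quantity $wG_W(x,o)$ is the probability that the chain started at $x$ is killed at $o$. There are at most $Cb^{2\nu}$ hubs $o$ near $x$, and $G_W(x,o)\le\sigma^2$. So, in each stage,
\[
\int_0^{w_1}\sum_{o\text{ near}}G_W(x,o)\,dw\le\int_0^{w_1}\min\Bigl(\frac1w,\,Cb^{2\nu}\log u\Bigr)dw\le C\log^3u .
\]

The probability of being killed at a far hub is at most $u^{-10}$. If $x$ has level less than $i$, this holds because the chain must leave $x$ before being killed there. Otherwise far hubs exist only if $i\ge\nu$, and the motion must pass the ancestors of $x$ of levels $i-1,\dots,i-\nu$. By \eqref{e:hit} with a large constant $k$, it survives them with probability at most $e^{-c\nu}$. Hence
\[
\int_0^{w_1}\sum_{o\text{ far}}G_W(x,o)\,dw\le\int_0^{w_1}\min\Bigl(\frac{u^{-10}}w,\,e^{u^{0.53}}\Bigr)dw\le u^{-9}.
\]
Over all stages the error terms total at most $Cnu^{-1/45}\log^3u=o(\sqrt u)$. In particular $|\kappa^\pm|\le u^{0.6}$ throughout, and at the end $\kappa^\pm=\frac12G+o(\sqrt u)$.

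By \eqref{e:der} and the choice of $\kappa^\pm$, the quantity $\E F(M+\kappa^+)$ does not decrease along the interpolation and $\E F(M+\kappa^-)$ does not increase, up to negligible errors. At the beginning, $M$ has the law of $\frac12(\phi+\sqrt{2u})^2$. At the end, $L\le M\le L+1$ except with negligible probability. With \eqref{e:F}, this proves both inequalities of Proposition~\ref{p:comp}. \qed

\end{document}
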